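\documentclass[twoside,centertags]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{defnnonumber}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}

\newcommand{\T}{\mathscr T}
\newcommand{\A}{\mathscr A}
\newcommand{\C}{\mathscr C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\op}{\mathrm{op}}
\newcommand{\aro}[1]{$\operatorname{ARO}_{#1}$}
\newcommand{\arm}[1]{$\operatorname{ARM}_{#1}$}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Ab}{Ab}
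\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\pgd}{pgd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Adams representability and pure semisimplicity]{Transfinite Adams representability and pure semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\T$ be a compactly generated triangulated category and $\alpha$ a regular cardinal. Muro and Ravent\'os asked when all product preserving cohomological functors on $\alpha$-compact objects come from objects of $\T$, and when all natural transformations between restricted representable functors come from morphisms. We prove that, for $\alpha>2^{\aleph_0}$, each of these two properties holds if and only if $\T$ is pure semisimple. For the stable homotopy category and for $D(\Z)$ we settle both questions at every regular cardinal; representability of objects at $\aleph_1$ turns out to be equivalent to the continuum hypothesis. We also show that $D(k[[x,y]])$ has no Rosick\'y functor, which disproves a conjecture of Neeman. Finally, assuming the existence of an $\omega$-Erd\H{o}s cardinal, we construct a well generated triangulated category whose dual does not satisfy Brown representability.
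\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Brown \cite{Br62} proved that cohomology theories are represented by spectra. Adams \cite{Ad71} showed that this remains true for theories defined only on finite spectra, and that natural transformations between them are represented as well. The first theorem extends to all well generated triangulated categories \cite{Ne01}. The second one extends to compactly generated categories with a countable subcategory of compact objects \cite{Ne97}, but not to all compactly generated categories \cite{Be00,CKN01}; see \cite{Bi26} for recent work. One may hope to repair it by replacing the compact objects of a category $\T$ with the larger subcategory $\T^\alpha$ of $\alpha$-compact objects. We use the terminology of Muro and Ravent\'os \cite{MR}.

\begin{defnnonumber}
For a regular cardinal $\alpha$, the two halves of \emph{$\alpha$-Adams representability} are the following statements about $\T$.
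\begin{itemize}
\item[\aro{\alpha}] If $H\colon(\T^\alpha)^{\op}\to\Ab$ is cohomological and preserves products of $<\alpha$ objects, then $H\cong\T(-,X)|_{\T^\alpha}$ for an object $X$ of $\T$.
\item[\arm{\alpha}] Each natural transformation $\T(-,X)|_{\T^\alpha}\to\T(-,Y)|_{\T^\alpha}$ comes from a morphism $X\to Y$.
\end{itemize}
\end{defnnonumber}

The problem of whether they hold for arbitrarily large $\alpha$ goes back to Rosick\'y \cite{Ro05}. The known negative answers concern derived categories of particular rings, and rest on the $\alpha$-pure global dimension $\pgd_\alpha(R)$. Braun and G\"obel \cite{BG12} proved that $\pgd_\alpha(\Z)\geq2$ for uncountable $\alpha$. Bazzoni and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{BS13} extended this to discrete valuation domains and many other rings, and deduced the failure of \arm{\alpha}. Muro and Ravent\'os proved that, for $R$ hereditary, $D(R)$ satisfies \arm{\alpha} if and only if $\pgd_\alpha(R)\leq1$, and \aro{\alpha} if and only if $\pgd_\alpha(R)\leq2$ \cite[Theorem 3.3]{MR}. Their counterexamples to \aro{\alpha} for uncountable $\alpha$ occur at $\alpha=\aleph_n$, $2\leq n<\omega$, and use the bound $\pgd_{\aleph_n}(\widehat\Z_p)\geq n+1$ announced by \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Example 3.5]{MR}. They leave open whether the two properties are related in general.

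Our main result, Theorem \ref{main}, solves the problem above the continuum. For \emph{every} compactly generated triangulated category $\T$ and \emph{every} regular $\alpha>2^{\aleph_0}$,
\[
\operatorname{ARO}_\alpha\quad\Longleftrightarrow\quad\operatorname{ARM}_\alpha\quad\Longleftrightarrow\quad\T\text{ is pure semisimple}.
\]
The last condition says that each object is a retract of a coproduct of compact objects. No model for $\T$ is needed. The bound on $\alpha$ cannot be relaxed to $\alpha\geq2^{\aleph_0}$, because the continuum hypothesis implies \aro{\aleph_1} for spectra and for $D(\Z)$ \cite{MR}.

We do not settle the range $\aleph_1\leq\alpha\leq2^{\aleph_0}$ for all $\T$, but we do for these two categories. They satisfy \arm{\alpha} only for $\alpha=\aleph_0$, and they satisfy \aro{\alpha} exactly when $\alpha=\aleph_0$ or $\alpha=\aleph_1=2^{\aleph_0}$ (Corollary \ref{spectra}). So the continuum hypothesis is necessary in these two examples, as Muro and Ravent\'os expected.

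Neeman conjectured a weaker substitute for \arm{\alpha}, namely that each well generated category has a \emph{Rosick\'y functor} \cite[Conjecture 1.27]{Ne09}. The case of $D(k[[x,y]])$ is singled out as open in \cite[\S5]{MR}. We prove that this category is a counterexample for any field $k$, and so is $D(\mathbb C[x,y])$ (Theorem \ref{rosicky}). The purpose of the conjecture was to obtain Brown representability for the dual of a well generated category. We show that this consequence is also false if there is an $\omega$-Erd\H{o}s cardinal (Theorem \ref{dual}). That is the only place where we use a large cardinal, and we do not know whether it can be avoided.

The proof of the main theorem compares two bounds for the projective dimension of $\T(-,X)|_{\T^\alpha}$. First, \aro{\alpha} forces it to be at most $2$ whenever $X$ has a suitable two-term presentation. This extends an implication proved for hereditary rings in \cite{CKN01,MR}. Second, it is at least $n+1$ if $\alpha\geq\aleph_n$ and $X$ carries an element of `height' $\alpha$. Heights in Walker's modules \cite{Wa74} are the tool of \cite{BS13}. The main new construction produces a theory of heights out of nothing but the failure of pure semisimplicity.

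\subsection*{Organization of the paper}
Section \ref{sec-yoneda} collects the facts we use. The upper and lower bounds are proved in Sections \ref{sec-upper} and \ref{sec-lower}. We apply them to arbitrary compactly generated categories in Section \ref{sec-main}, and to spectra and rings in Section \ref{sec-spectra}. Sections \ref{sec-rosicky} and \ref{sec-dual}, on Rosick\'y functors and on Brown representability for the dual, can each be read on their own.

\section{Restricted Yoneda functors and pure semisimplicity}\label{sec-yoneda}

Until the end of Section \ref{sec-spectra}, $\T$ is a compactly generated triangulated category and $\alpha$ is an infinite regular cardinal. We write $\T^c=\T^{\aleph_0}$. The subcategory $\T^\alpha$ is thick, contains $\T^c$, and is closed under coproducts of $<\alpha$ objects. A map from one of its objects to a coproduct factors through a subcoproduct with $<\alpha$ summands \cite[Chapter 4]{Ne01}. As usual, $\Add$ denotes closure under coproducts and retracts, so $\T$ is \emph{pure semisimple} if $\T=\Add(\T^c)$.

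Let $\Mod_\alpha(\T^\alpha)$ be the category of functors $(\T^\alpha)^{\op}\to\Ab$ preserving products of $<\alpha$ objects, and put $S_\alpha X=\T(-,X)|_{\T^\alpha}$. We take the following facts from \cite[\S1, Remarks 2.9 and 2.10]{MR}.
\begin{itemize}
\item[(Y1)] $\Mod_\alpha(\T^\alpha)$ is abelian with enough projectives, exactness is pointwise, and $S_\alpha$ preserves coproducts. The projectives are the objects $S_\alpha P$ with $P$ in $\Add(\T^\alpha)$, and for these $\Hom(S_\alpha P,S_\alpha X)=\T(P,X)$.
\item[(Y2)] \arm{\alpha} implies that $\pd S_\alpha X\leq1$ for all $X$.
\item[(Y3)] Each $S_\alpha X$ is the pointwise colimit of $S_\alpha Z_i$, for a diagram $(Z_i)_{i\in I}$ in $\T^\alpha$ indexed by an $\alpha$-directed poset. For any such diagram, $S_\alpha$ takes the bar complex $B_k=\coprod_{i_0\leq\dots\leq i_k}Z_{i_0}$ to a projective resolution of $S_\alpha X$.
\end{itemize}
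For the passage from filtered categories to posets in (Y3), see \cite[Theorem 1.5 and Remark 1.21]{AR94}.

\begin{defn}
A sequence $M_0\to M_1\to\cdots$ in $\T^c$, with composites $\sigma_{n,m}\colon M_n\to M_m$ for $n\leq m$, is \emph{strict} if for no $m$ does $\sigma_{0,m}$ factor through $\sigma_{0,m+1}$.
\end{defn}

The next lemma is essentially known, compare \cite[\S9]{Be00}.

\begin{lem}\label{bass}
If $\T^c$ contains no strict sequence, then $\T$ is pure semisimple and satisfies \aro{\alpha} and \arm{\alpha} for all $\alpha$.
\end{lem}

\begin{proof}
The hypothesis says that each functor $\T^c(M,-)$ has the descending chain condition on finitely generated subfunctors. By Bass's theorem on perfect rings, in its version with several objects \cite[Appendix B]{JL89}, all flat functors $(\T^c)^{\op}\to\Ab$ are then projective. Cohomological functors are flat, so each of them is isomorphic to $S_{\aleph_0}P$ with $P$ in $\Add(\T^c)$. An isomorphism $S_{\aleph_0}P\cong S_{\aleph_0}X$ comes from a map $P\to X$, which is invertible because $\T^c$ generates. So $\T$ is pure semisimple, and \arm{\alpha} follows from (Y1).

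Let $H$ in $\Mod_\alpha(\T^\alpha)$ be cohomological. An isomorphism $S_{\aleph_0}P\cong H|_{\T^c}$ extends to a map $S_\alpha P\to H$, by Yoneda's lemma and preservation of coproducts. This map is invertible, since any $\alpha$-compact object is now a retract of a coproduct of $<\alpha$ compact ones.
\end{proof}

\section{A necessary condition for the representability of objects}\label{sec-upper}

In this section we prove an analogue of (Y2) for \aro{\alpha}. It applies to the following objects.

\begin{defn}
A \emph{short presentation} of $X$ is an exact triangle
\[
P_1\xrightarrow{\ d\ }P_0\xrightarrow{\ i\ }X\xrightarrow{\ q\ }\Sigma P_1,
\]
where $P_0$ and $P_1$ are given as coproducts of compact objects and $\T(P_1,d)$ is injective. A \emph{subpresentation} is a restriction $d'\colon P_1'\to P_0'$ of $d$ to subcoproducts. We denote its cone and structure maps by $X'$, $i'$, $q'$. A \emph{comparison map} is a morphism $c\colon X'\to X$ with $ci'=i|_{P_0'}$.
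\end{defn}

\begin{thm}\label{upper}
If $\T$ satisfies \aro{\alpha} and $X$ has a short presentation, then $\pd S_\alpha X\leq2$.
\end{thm}

The proof is given after two lemmas. Observe that $qw=0$ for any $w\colon\Sigma P_1'\to X$, because $(\Sigma d)qw=0$. Comparison maps exist, and two of them differ by a map of the form $wq'$. Hence each of them is part of a morphism of triangles, i.e.\ $qc$ is $q'$ followed by the inclusion. A subpresentation is itself a short presentation.

\begin{lem}\label{sub}
Fix a short presentation of $X$.
\begin{enumerate}
\item Given nested subpresentations and comparison maps $c\colon X'\to X''$ and $c'\colon X'\to X$, there is a comparison map $c''\colon X''\to X$ with $c''c=c'$.
\item If the presentation is the union of an $\alpha$-directed family of subpresentations, then any $g\colon Z\to X$ with $Z$ in $\T^\alpha$ factors through a comparison map from a member of the family.
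\end{enumerate}
\end{lem}

\begin{proof}
(1) Start with any comparison map $c''$ and write $c'-c''c=wq'$. If $\pi\colon\Sigma P_1''\to\Sigma P_1'$ is the projection, then $q'=\pi q''c$, so $c''+w\pi q''$ works.

(2) For some member of the family, $qg$ factors through a map $Z\to\Sigma P_1'$. This map is killed by $\Sigma d'$, so it equals $q'g'$ for some $g'\colon Z\to X'$. For a comparison map $c'$ we get $q(g-c'g')=0$. Hence $g-c'g'=ig_0$, where $g_0$ lands in the term $P_0''$ of a larger member. With $c$ and $c''$ as in (1), $g=c''(cg'+i''g_0)$.
\end{proof}

\begin{lem}\label{ext}
Under the hypotheses of Theorem \ref{upper}, let $B=\im S_\alpha q$. Then $\Ext^1(B,S_\alpha Z)=0$ for all $Z$ in $\T$.
\end{lem}

\begin{proof}
Let $\bar q\colon S_\alpha X\to B$ be the projection, which is the cokernel of $S_\alpha i$. We first show that $\bar qu=\bar q$ for any endomorphism $u$ of $S_\alpha X$ with $uS_\alpha i=S_\alpha i$. By Lemma \ref{sub}(2) and naturality, it suffices to evaluate at a comparison map $c\colon X'\to X$ from a subpresentation with $<\alpha$ summands. We have $u(c)i'=u(ci')=ci'$. So $u(c)-c=wq'$ for some $w$, and this is killed by $q$.

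Now take an extension $S_\alpha Z\hookrightarrow E\twoheadrightarrow B$, with projection $p$. Its pullback $H=E\times_BS_\alpha X$ is an extension of two cohomological functors, hence cohomological. By \aro{\alpha} we may identify $H=S_\alpha W$. The morphism $(0,S_\alpha i)\colon S_\alpha P_0\to H$ comes from a map $P_0\to W$ that kills $d$, and therefore extends to $X$. We obtain a morphism $(s,u)\colon S_\alpha X\to H$ with
\[
sS_\alpha i=0,\qquad uS_\alpha i=S_\alpha i,\qquad ps=\bar qu=\bar q.
\]
Thus $s$ induces a section of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Write $h_{-1}\colon Q_{-1}\to Q_{-2}$ for $\Sigma d$. Choose maps $h_k\colon Q_k\to Q_{k-1}$ in $\Add(\T^\alpha)$, $k\geq0$, giving a projective resolution of $B=\Ker S_\alpha h_{-1}$. Form exact triangles
\[
\Sigma^{-1}Q_{k-2}\longrightarrow X_k\xrightarrow{\ a_k\ }Q_{k-1}\xrightarrow{h_{k-1}}Q_{k-2},\qquad k\geq0,
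\]
so that $X_0\cong X$, and factor $h_k=a_kv_k$. By exactness of the resolution, the resulting map $\Sigma^{-1}Q_{k-2}\oplus Q_k\to X_k$ becomes an epimorphism under $S_\alpha$. The octahedral axiom, applied to its composite with the inclusion of the first summand, identifies its cone with that of $h_k$. So $S_\alpha X_{k+1}$ is a syzygy of $S_\alpha X_k$, and it is enough to see that $X_2$ lies in $\Add(\T^\alpha)$.

Let $j\colon Q_1\to Z$ be the cone of $h_2$. Then $S_\alpha j$ factors through $\im S_\alpha h_1$, which is the kernel of $S_\alpha Q_0\twoheadrightarrow B$. By Lemma \ref{ext} it extends to $S_\alpha Q_0$, so $j$ factors through $h_1$. Hence $ja_2=0$, and $a_2=h_2w=a_2v_2w$ for some $w\colon X_2\to Q_2$. It follows that $1-v_2w$ factors through $\Sigma^{-1}Q_0$, so $X_2$ is a retract of $Q_2\oplus\Sigma^{-1}Q_0$.
\end{proof}

\section{Lower bounds for projective dimensions}\label{sec-lower}

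All our lower bounds come from a single criterion, Proposition \ref{lower}.

\begin{defn}
A \emph{trace} is a homomorphism $\tr\colon\T(Y,X)\to\Lambda$ to an abelian group with the following property. For any $f\colon Y\to\coprod_{j\in J}X$, with components $f_j$, almost all $\tr(f_j)$ vanish and $\tr(\nabla f)=\sum_j\tr(f_j)$, where $\nabla$ is the codiagonal.
\end{defn}

If $Y$ is compact, any homomorphism is a trace.

\begin{prop}\label{lower}
Let $\mu\geq\aleph_n$ be regular, $x\colon Y\to X$ a morphism, and $\tr$ a trace with $\tr(x)\neq0$. Suppose that $x$ factors through each member of a family of maps $\iota_\beta\colon Y\to Y_\beta$ in $\T^\alpha$, $\beta<\mu$, and that
\begin{itemize}
\item[$(*)$] for each $z\colon Z\to X$ with $Z$ in $\T^\alpha$ there is $\gamma<\mu$ such that $\tr(zf\iota_\beta)=0$ for all $\beta\geq\gamma$ and all $f\colon Y_\beta\to Z$.
\end{itemize}
Then $\pd S_\alpha X>n$.
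\end{prop}

We reduce it to a version with coefficients of Mitchell's theorem on the cohomological dimension of a directed set \cite{Mi73}. The induction is of the kind introduced by Osofsky \cite{Os68}. For a poset $I$, let $C_*(I)$ be the augmented chain complex with basis the simplices $[i_0\leq\dots\leq i_k]$. It is acyclic if $I$ is directed. Fix $0\neq e\in\Lambda$. An \emph{$n$-filler} on a limit ordinal $\theta$ is a homomorphism $\phi\colon C_n(\theta)\to C_{n+1}(\theta)\otimes\Lambda$ such that $\partial\phi(z)=z\otimes e$ for all cycles $z$, and such that $\phi[\beta_0\leq\dots\leq\beta_n]$ only involves vertices $\geq\beta_0$.

\begin{lem}\label{filler}
There is no $n$-filler on a limit ordinal of cofinality $\geq\aleph_n$.
\end{lem}

\begin{proof}
A cofinal subset of $\theta$ is a monotone retract of $\theta$, so it inherits a filler. We may therefore assume that $\theta$ is regular. If $n=0$, the chain $[\beta]\otimes e-\partial\phi[\beta]$ does not depend on $\beta$ and only involves vertices $\geq\beta$. So it vanishes, although its augmentation is $e$.

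Let $n>0$. The ordinals $\delta<\theta$ with $\phi C_n(\delta)\subset C_{n+1}(\delta)\otimes\Lambda$ form a closed unbounded set. Pick one of cofinality $\aleph_{n-1}$. Define $\rho\colon C_{k+1}(\theta)\to C_k(\delta)$ by deleting the last vertex of a simplex if it is the only one which is $\geq\delta$, and by $0$ on the other simplices. Then $\rho\partial=\partial\rho$. Write $w*\gamma$ for the result of appending the vertex $\gamma$ to a chain $w$, and put $\phi'(w)=\rho\phi(w*\delta)$ for $w\in C_{n-1}(\delta)$. If $w$ is a cycle, choose $\gamma<\delta$ above its vertices. Then $z=w*\delta-w*\gamma$ is a cycle and $\rho\phi(w*\gamma)=0$, so
\[
\partial\phi'(w)=\rho\partial\phi(z)=w\otimes e.
\]
Thus $\phi'$ is an $(n-1)$-filler on $\delta$, against the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Take a diagram as in (Y3), with maps $z_i\colon Z_i\to X$. Passing to the elements above a given one, we may assume that $x=z_ix_i$ for compatible maps $x_i\colon Y\to Z_i$. They define a chain map $j\colon C_*(I)\to\T(Y,B_*)$ in nonnegative degrees. In the opposite direction, put
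\[
\Tr\colon\T(Y,B_*)\longrightarrow C_*(I)\otimes\Lambda,\qquad
\Tr(f)=\sum_{\tau=[i_0\leq\dots\leq i_k]}\tau\otimes\tr(z_{i_0}f_\tau).
\]
By the definition of a trace, the sum is finite and $\Tr$ is a chain map. Moreover $\Tr j=-\otimes e$, where $e=\tr(x)$.

Let $p(i)$ be the least $\gamma$ satisfying $(*)$ for $z_i$. The map $p\colon I\to\mu$ is monotone. Let $I_\beta$ be the set of those $i$ such that $x_i$ factors through $\iota_{\beta'}$ for some $\beta'\geq\beta$. It is upward closed, it is nonempty by (Y3), and it decreases with $\beta$. Since $e\neq0$, we have $p(i)>\beta$ on $I_\beta$. The acyclic carrier theorem gives an augmented chain map $\varphi\colon C_*(\mu)\to C_*(I)$ that sends a simplex with first vertex $\beta$ into $C_*(I_\beta)$. It also gives a homotopy $\partial h+h\partial=p_*\varphi-1$ that sends such a simplex to a chain with vertices $\geq\beta$.

Assume that $\pd S_\alpha X\leq n$. Then there is $s\colon B_n\to B_{n+1}$ with $\partial s\partial=\partial$. Set
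\[
\phi=p_*\circ\Tr\circ s_*\circ j\circ\varphi-h\otimes e.
\]
For an $n$-cycle $z=\partial w$ we find $\partial\phi(z)=(p_*\varphi z-\partial hz)\otimes e=z\otimes e$. If $\tau$ is a simplex of $I_\beta$, then $sj(\tau)$ factors through some $\iota_{\beta'}$ with $\beta'\geq\beta$. By the definition of $p$, the chain $\Tr(sj(\tau))$ only involves vertices $i$ with $p(i)>\beta$. So $\phi$ is an $n$-filler on $\mu$, which contradicts Lemma \ref{filler}.
\end{proof}

\section{Transfinite Adams representability above the continuum}\label{sec-main}

We can now state the main result.

\begin{thm}\label{main}
For a compactly generated triangulated category $\T$ and a regular cardinal $\alpha>2^{\aleph_0}$, the following are equivalent:
\begin{enumerate}
\item $\T$ satisfies \aro{\alpha}.
\item $\T$ satisfies \arm{\alpha}.
\item $\T$ is pure semisimple.
\end{enumerate}
If they fail, there is an object $X$ with a short presentation such that $\pd S_\alpha X>n$ for all finite $n$ with $\aleph_n\leq\alpha$. In particular $\pd S_\alpha X=\infty$ if $\alpha>\aleph_\omega$.
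\end{thm}

\begin{rem}
For $R=k[\varepsilon]/(\varepsilon^2)$ the category $D(R)$ is not pure semisimple, so the theorem contradicts \cite[Remark 3.7]{MR}, which claims \arm{\alpha} for all $\alpha$. The decomposition of arbitrary complexes asserted there does not hold. Under Koszul duality it would make each graded torsion $k[t]$-module a sum of cyclic and divisible ones, whereas there are reduced such modules with nonzero elements of infinite height. Nothing that we quote from \cite{MR} depends on that remark.
\end{rem}

The proof occupies the rest of the section. A \emph{forest} $F$ is a disjoint union of rooted trees. Let $\tau$ be the endomorphism of $\Z[F]$ sending roots to $0$ and any other node to its parent. We attach an object $X(F)$ to each forest, in such a way that morphisms between these objects yield homomorphisms commuting with $\tau$. We encode $\tau$ by four subgroups, a standard device in the realization of endomorphism rings, cf.~\cite{GM90}. Namely, let $V(F)=\Z[F]\oplus\Z[F]$, and let $U_i(F)$ be the direct summand spanned by the elements $u_i(s)$, $s\in F$, where
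\[
u_1(s)=(s,0),\qquad u_2(s)=(0,s),\qquad u_3(s)=(s,s),\qquad u_4(s)=(s,\tau s).
\]

For $m\geq0$ put $N=m+2$ and $\Omega_m=\{1,\dots,N\}^{4N^2}$. A \emph{line} in $\Omega_m$ is a set of $N$ points which agree in all coordinates but one. Its \emph{colour} $i\in\{1,2,3,4\}$ is the index of that coordinate modulo $4$. Each point lies on $N^2$ lines of each colour, and two distinct points lie on at most one line. We identify a line with the sum of its points in $\Z[\Omega_m]$.

Let $L_m(F)=\Z[\Omega_m]\otimes V(F)$. The \emph{rungs} of level $m$ at a node $s$ are the following elements of $L_m(F)$:
\[
0,\qquad p\otimes u_i(s)\quad(p\in\Omega_m,\ i=1,2),\qquad \ell\otimes u_i(s)\quad(\ell\text{ a line of colour }i).
\]
We write them as $r(s)$, where $r$ ranges over a finite index set $\mathcal R_m$ independent of $s$. Let $K=\prod_m\mathcal R_m$, a compact space of cardinality $2^{\aleph_0}$. An element of $L_m(F)\otimes\Q/\Z$ has \emph{length $\leq k$} if it is a sum of at most $k$ terms $r(s)\otimes a$.

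Fix a strict sequence $(M_m,\sigma_{n,m})$. Define
\[
P_1=\coprod_{(s,g,m)\in F\times K\times\omega}M_m,\qquad
P_0=P_1\oplus\coprod_mL_m(F)\otimes M_m.
\]
Denote by $y_{s,g,m}\colon M_m\to P_0$ the inclusions of the summands of the first kind, and regard elements of $L_m(F)$ as maps $M_m\to P_0$. Let $d\colon P_1\to P_0$ have components
\begin{equation}\label{relations}
y_{s,g,m}-y_{s,g,m+1}\sigma_{m,m+1}-g_m(s),
\end{equation}
and let $X(F)$ be its cone. For $C$ compact $\T(C,d)$ is injective, as one sees by looking at the least $m$ in the support of an element. So this is a short presentation, and $E(F)=S_{\aleph_0}X(F)$ is the cokernel of $S_{\aleph_0}d$.

Since the sequence is strict, there are homomorphisms $\chi_m\colon\T(M_0,M_m)\to\Q/\Z$ which kill all maps factoring through $\sigma_{0,m+1}$, and with $e_m=\chi_m(\sigma_{0,m})\neq0$. Consider the map $P_0\to L_m(F)\otimes M_m$ given by the identity on $L_m(F)\otimes M_m$, by $g_m(s)\sigma_{n,m}$ on the summand $(s,g,n)$ for $n\leq m$, and by $0$ elsewhere. It kills \eqref{relations}. Together with $\chi_m$, it induces
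\[
\theta_m\colon E(F)(M_0)\longrightarrow L_m(F)\otimes\Q/\Z.
\]
These homomorphisms have two properties:
\begin{itemize}
\item[(a)] $\theta_m$ kills the elements which factor through $\sigma_{0,m+1}$.
\item[(b)] For a fixed $y\in E(F)(M_0)$, the length of $\theta_m(y)$ is bounded independently of $m$.
\end{itemize}
For (b), note that $y$ lifts to a finite subcoproduct of $P_0$, each summand of which contributes at most one term $r(s)\otimes a$.

Given a natural transformation $f\colon E(F')\to E(F)$, define
\[
f_m\colon L_m(F')\longrightarrow L_m(F)\otimes\Q/\Z,\qquad f_m(w)=\theta_m(f(w)\sigma_{0,m}).
\]
The next lemma is a uniform boundedness principle in the spirit of Chase \cite{Ch60}.

\begin{lem}\label{baire}
For each $s\in F'$ there are an integer $k$ and a finite set $J\subset F$ such that, for all large $m$ and all $r\in\mathcal R_m$, the element $f_m(r(s))$ has length $\leq k$ and only involves nodes in $J$.
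\end{lem}

\begin{proof}
For $g\in K$, the relations \eqref{relations} and (a) give
\[
b_m(g):=\theta_mf(y_{s,g,0})=f_m(g_m(s))+\sum_{n<m}\theta_m\bigl(f(g_n(s))\sigma_{0,n}\bigr).
\]
This only depends on $g_0,\dots,g_m$. Hence the nodes involved in all the $b_m(g)$ form a countable set, which we exhaust by finite sets $J_1\subset J_2\subset\cdots$. Let $K_k$ be the set of those $g$ such that, for every $m$, the element $b_m(g)$ has length $\leq k$ and only involves $J_k$. The sets $K_k$ are closed, and they cover $K$ by (b). By Baire's theorem, some $K_k$ contains all sequences with a prescribed finite beginning. For $m$ beyond it, take two such sequences which agree below $m$ and have $m$-th terms $r$ and $0$. The difference of their values under $b_m$ is $f_m(r(s))$. So this element has length $\leq2k$ and only involves $J_k$.
\end{proof}

Call a function on $\coprod_m\Omega_m$ \emph{null} if the proportion of points of $\Omega_m$ where it is nonzero tends to $0$. Let $\Lambda$ be the group of $\Q/\Z$-valued functions modulo null ones. The function with value $e_m$ on $\Omega_m$ defines an element $0\neq e\in\Lambda$. For $v\in V(F')$ and $q\in\Omega_m$, let
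\[
c_q(v)\in V(F)\otimes\Q/\Z
\]
be the coefficient of $q$ in $f_m(q\otimes v)$. By Lemma \ref{baire}, the function $q\mapsto c_q(v)$ involves finitely many nodes. It therefore defines an element $c(v)\in V(F)\otimes\Lambda$, which is additive in $v$.

\begin{lem}\label{diagonal}
We have $c=c_f\oplus c_f$ for a homomorphism $c_f\colon\Z[F']\to\Z[F]\otimes\Lambda$ which commutes with $\tau$.
\end{lem}

\begin{proof}
The statement amounts to $c(v)\in U_i(F)\otimes\Lambda$ for all $v=u_i(s)$. By Lemma \ref{baire}, there is $k$ such that, for large $m$, the elements $f_m(p\otimes v)$ and $f_m(\ell\otimes v)$ have length $\leq k$ for all points $p$ and all lines $\ell$ of colour $i$. Fix such an $m$, and expressions of these elements with at most $k$ terms. Call a pair $q\in\ell$, with $\ell$ of colour $i$, \emph{bad} if either
\begin{itemize}
\item $q$ has nonzero coefficient in $f_m(p\otimes v)$ for some $p\in\ell\setminus\{q\}$, or
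\item $q$ is one of the points, or lies on one of the lines other than $\ell$, that occur in the expression of $f_m(\ell\otimes v)$.
\end{itemize}
Each $f_m(p\otimes v)$ is supported on at most $kN$ points, and $p\neq q$ determine $\ell$. So there are at most $kN|\Omega_m|$ bad pairs of the first kind. There are $N|\Omega_m|$ lines of colour $i$, each in at most $k$ bad pairs of the second kind. Since a point belongs to $N^2$ pairs, the proportion of points all of whose pairs are bad is at most $2k/N$.

Suppose that $q\in\ell$ is not bad, and look at the coefficient of $q$ in
\[
f_m(\ell\otimes v)=\sum_{p\in\ell}f_m(p\otimes v).
\]
On the right it is $c_q(v)$. On the left, only terms $\ell\otimes u_i(s')\otimes a$ contribute. Hence $c_q(v)\in U_i(F)\otimes\Q/\Z$. So $q\mapsto c_q(v)$ is null modulo $U_i(F)$, as required.
\end{proof}

By construction, $c_f$ is additive in $f$, and $c_{\mathrm{id}}=-\otimes e$. It is natural in both variables for inclusions of subforests, meaning subsets closed under parents. In the second variable it is also natural for the projections and the codiagonal $E(F\times J)=\bigoplus_JE(F)\to E(F)$, since these maps commute with the $\theta_m$.

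It remains to choose the forests. Let $T_\beta$ be the tree of finite strictly decreasing sequences of ordinals $<\beta$, whose root $o$ is the empty sequence. The \emph{rank} of a node is its last entry, and the root has rank $\beta$. For a group $G$ with an endomorphism $\tau$, put $\tau^0G=G$ and $\tau^{\xi+1}G=\tau(\tau^\xi G)$, and take intersections at limit ordinals. Homomorphisms commuting with $\tau$ preserve these subgroups. Induction on $\xi$ shows that, for any abelian group $G$,
\begin{equation}\label{height}
\tau^\xi(\Z[T_\beta]\otimes G)=\bigoplus_{\operatorname{rank}s\geq\xi}s\otimes G.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
If there is no strict sequence, (1), (2) and (3) hold by Lemma \ref{bass}. Otherwise, put $X=X(T_\alpha)$, $Y_\beta=X(T_\beta)$ for $\beta<\alpha$, and $Y=Y_0$. Each $Y_\beta$ is $\alpha$-compact because $\alpha>2^{\aleph_0}$. Choose comparison maps $x\colon Y\to X$ and $\iota_\beta\colon Y\to Y_\beta$. Then $x$ factors through $\iota_\beta$ by Lemma \ref{sub}(1). Writing $c_f$ for $c_{S_{\aleph_0}f}$, define
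\[
\tr\colon\T(Y,X)\longrightarrow\Z[T_\alpha]\otimes\Lambda,\qquad\tr(f)=c_f(o).
\]
This is a trace. Indeed, a map $f\colon Y\to\coprod_JX=X(T_\alpha\times J)$ gives an element $c_f(o)\in\bigoplus_J\Z[T_\alpha]\otimes\Lambda$, with components $\tr(f_j)$ and sum $\tr(\nabla f)$. Also $\tr(x)=o\otimes e\neq0$.

By Lemma \ref{sub}(2), any $z\colon Z\to X$ with $Z$ in $\T^\alpha$ factors through a comparison map $Y_\gamma\to X$. If $\beta>\gamma$ and $f\colon Y_\beta\to Y_\gamma$, then Lemma \ref{diagonal} and \eqref{height} give
\[
c_f(o)\in\tau^\beta(\Z[T_\gamma]\otimes\Lambda)=0.
\]
So $(*)$ holds with $\mu=\alpha$, and Proposition \ref{lower} shows that $\pd S_\alpha X>n$ whenever $\aleph_n\leq\alpha$. Since $\alpha\geq\aleph_2$, we get $\pd S_\alpha X>2$. Hence (1) fails by Theorem \ref{upper}, (2) by (Y2), and (3) by (Y1).
\end{proof}

\section{Spectra, rings, and the continuum hypothesis}\label{sec-spectra}

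In many examples Proposition \ref{lower} can be applied with $Y$ compact, and this covers the cardinals $\alpha\leq2^{\aleph_0}$ as well.

\begin{thm}\label{small}
Let $\alpha$ be uncountable, and let $M$ be a compact object with $\T(M,\Sigma M)=0$ and endomorphism ring $A$. Assume that either
\begin{enumerate}
\item $\aleph_n\leq\alpha$ and $A$ has a central element $t$ which is neither a unit nor a zero divisor, or
\item $\alpha\leq\aleph_n\leq2^{\aleph_0}$ and $A=\Z$.
\end{enumerate}
Then $\pd S_\alpha X>n$ for some $X$ with a short presentation. In particular, if $A$ has an element $t$ as in \textup{(1)}, then \arm{\alpha} fails for all $\alpha\geq\aleph_1$ and \aro{\alpha} fails for all $\alpha\geq\aleph_2$.
\end{thm}

The objects in (1) are variants of Walker's modules, which give the case $n=1$ over discrete valuation domains in \cite{BS13}. Those in (2) are the classical rigid subgroups of the $p$-adic integers.

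\begin{proof}
A free resolution of length $1$ of a right $A$-module $W$ is realized by a map between coproducts of copies of $M$. This is a short presentation of its cone $X_W$, and $\T(M,X_W)=W$. Homomorphisms between such modules lift to the cones. We apply Proposition \ref{lower} with $Y=M$.

(1) Let $W_\beta$ be generated by the nodes of $T_\beta$, with relations $st=\tau s$ for $s\neq o$. The relations are linearly independent: in a nontrivial combination, a longest node whose relation is used has coefficient in $tA\setminus\{0\}$. Let $\overline W_\beta=W_\beta/otA$. Fix representatives of $A/tA$, including $0$. Rewriting from the longest nodes towards the root, we can express any element of $\overline W_\beta$ as a combination of nodes with these coefficients. The expression is unique, by the previous observation, which remains valid with the relation $ot=0$. In particular $o\neq0$ in $\overline W_\beta$.

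Rewriting only increases ranks. So the submodule generated by the nodes of rank $\geq\xi$ consists of the normal forms supported on them. By induction it contains $t^\xi\overline W_\beta$, whence $t^{\beta+1}\overline W_\beta=0$. On the other hand, a node of rank $\xi$ lies in $t^\xi W_\beta$, so $o\in t^\beta W_\beta$.

Take $\mu=\alpha$, $X=X_{W_\alpha}$ and $Y_\beta=X_{W_\beta}$. Let $x$ and $\iota_\beta$ be the roots, and $\tr\colon W_\alpha\to\overline W_\alpha$ the projection. For $\beta>\gamma$, every homomorphism $W_\beta\to\overline W_\gamma$ kills $o$. So $(*)$ follows from Lemma \ref{sub}(2).

(2) Take $\mu=\aleph_n$ and elements $a_\beta\in\widehat\Z_p$, $\beta<\mu$, algebraically independent over $\Q$. For $J\subset\mu$, let $V_J$ be the intersection of $\widehat\Z_p$ with the $\Q$-span of $1$ and the $a_\beta$, $\beta\in J$. Put $X=X_{V_\mu}$ and $Y_\beta=X_{V_{\{\beta\}}}$, using countable resolutions for the latter. Let $x$ and $\iota_\beta$ be the element $1$, and let $\tr$ be the identity.

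Given $z\colon Z\to X$ with $Z$ in $\T^\alpha$, the image of $\T(M,z)$ has cardinality $<\alpha$ by Lemma \ref{sub}(2). So it lies in $V_J$ for a bounded $J\subset\mu$. Any homomorphism $\varphi\colon V_{\{\beta\}}\to V_J$ is multiplication by $\varphi(1)$, because $V_{\{\beta\}}/\Z$ is $p$-divisible. If $\varphi(1)\neq0$, then $a_\beta=\varphi(a_\beta)/\varphi(1)$ forces $\beta\in J$. This proves $(*)$.

The last assertion follows from (Y2) and Theorem \ref{upper}.
\end{proof}

\begin{cor}\label{spectra}
Let $\T$ be the stable homotopy category or $D(\Z)$. Then
\begin{enumerate}
\item \arm{\alpha} holds if and only if $\alpha=\aleph_0$;
\item \aro{\alpha} holds if and only if $\alpha=\aleph_0$ or $\alpha=\aleph_1=2^{\aleph_0}$.
\end{enumerate}
\end{cor}

\begin{proof}
The positive statements are in \cite{Ad71,Ne97} and \cite[Proposition 3.8 and \S4.1]{MR}. For the negative ones, apply Theorem \ref{small} to the sphere spectrum or to $\Z$. If $2^{\aleph_0}\geq\aleph_2$, its part (2) and Theorem \ref{upper} rule out \aro{\aleph_1}.
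\end{proof}

\begin{rem}
For $M=R$ in $D(R)$ the objects above are modules. If $R$ is Noetherian, $\pd S_\alpha X$ is their $\alpha$-pure projective dimension \cite[Proposition 3.16]{MR}. So a commutative Noetherian domain which is not a field has $\pgd_\alpha(R)\geq n+1$ for uncountable $\alpha\geq\aleph_n$. This contains the bound announced by \v{S}\v{t}ov\'{\i}\v{c}ek. It also gives $\pgd_\alpha(R)=\infty$ for $\alpha>\aleph_\omega$; finiteness was asked about in \cite[Remark 2.7]{BS13}. By part (2), the equality $\pgd_{\aleph_m}(\Z)=m+1$, $m\geq1$, discussed in the introduction of \cite{MR}, is false when $2^{\aleph_0}>\aleph_m$.
\end{rem}

\section{Derived categories without Rosick\'y functors}\label{sec-rosicky}

Given a set of objects $\C$, a morphism is a \emph{$\C$-phantom} if it kills all maps from objects of $\C$. We only need the following consequence of the definition of a Rosick\'y functor \cite[Definition 1.19]{Ne09}. If a category has one, there is a set $\C$, closed under suspensions and desuspensions, such that each object is the cone of a map in $\Add(\C)$ \cite[Corollary 5.3 and Proposition 1.2]{MR}. Then the composite of any two $\C$-phantoms is zero.

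\begin{thm}\label{rosicky}
Let $R$ be a commutative algebra over a field $k$, with elements $x$ and $p_\zeta$, $\zeta<\omega_1$, such that:
\begin{enumerate}
\item $R/(p_\zeta)$ is a domain, in which $x$ is neither zero nor a unit;
\item for $\zeta\neq\xi$, we have $p_\xi\notin(p_\zeta)$, and $R/(p_\zeta,p_\xi)$ is $x$-adically separated.
\end{enumerate}
Then, for any set $\C$ of objects of $D(R)$, there are two $\C$-phantoms with nonzero composite. In particular $D(R)$ has no Rosick\'y functor.
\end{thm}

\begin{exm}
Let $d\geq2$ and $x=x_1$. The hypotheses hold for $k[[x_1,\dots,x_d]]$ with $p_\zeta=x_2-x_1f_\zeta(x_1)$, where the $f_\zeta$ are distinct power series. If $k$ is uncountable, they hold for $k[x_1,\dots,x_d]$ with $p_\zeta=x_2-a_\zeta$, where the $a_\zeta$ are distinct scalars. Derived categories of hereditary rings and of countable rings do have Rosick\'y functors, see \cite[Remark 5.4]{MR} and \cite{Ne97}. So the question is now decided for all polynomial and power series rings in finitely many variables over a field.
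\end{exm}

The theorem is proved at the end of the section. We tensor two phantoms of different cofinalities, an idea related to \cite{Os68} and to the nonvanishing cup products of \cite{Ao24,Ze24}. We then enlarge each factor by a ladder construction, modelled on those of \cite{EM02} and on the tree modules of \cite{Sa17}.

In the three lemmas below, a \emph{free complex} is a bounded complex of free $R$-modules, and $\otimes=\otimes_R$. A \emph{chain} of regular length $\lambda$ is a free complex $W$ with a basis and a function $q\mapsto|q|$ from the basis to $\lambda$, such that each $W_\beta=\langle q:|q|\leq\beta\rangle$ is a subcomplex. Let $\widetilde W=\bigoplus_{\beta<\lambda}W_\beta$, and let $K_W$ be the kernel of the sum map $\widetilde W\to W$. Denote by $\psi_W$ the inclusion of $W$ in the mapping cone of the sum map. It is a map of free complexes, which represents the connecting morphism $W\to\Sigma K_W$.

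For a map of free complexes $g\colon U\to V$, the following conditions in $D(R)$ are equivalent: $\psi_W\otimes g=0$; the map $W\otimes g$ lifts to $\widetilde W\otimes V$; the map $K_W\otimes g$ extends to $\widetilde W\otimes U$.

\begin{lem}\label{reflect}
Suppose that $\lambda$ is uncountable, that $W_\delta=\bigcup_{\beta<\delta}W_\beta$ at limit ordinals, and that $U$ and all $W_\beta$ have rank $<\lambda$. If $\psi_W\otimes g=0$, then $W_\delta\otimes g$ extends to a chain map $W\otimes U\to W_\delta\otimes V$ for a closed unbounded set of $\delta<\lambda$.
\end{lem}

\begin{proof}
The sum map is surjective and $W\otimes U$ is a free complex, so $W\otimes g$ has a strict lift $(s_\beta)_\beta\colon W\otimes U\to\bigoplus_\beta W_\beta\otimes V$. For a closed unbounded set of $\delta$, it sends $W_\delta\otimes U$ into the summands with $\beta<\delta$. Then $\sum_{\beta<\delta}s_\beta$ is the required extension.
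\end{proof}

\begin{lem}\label{amplify}
If $Q$ is a chain with $\psi_Q\otimes g\neq0$, there are chains $W$ of arbitrarily large length with $\psi_W\otimes g\neq0$.
\end{lem}

\begin{proof}
Let $\mu$ be the length of $Q$. Take $\lambda=(2^\nu)^+$, where $\nu$ is any cardinal bounding $\mu$ and the ranks of $Q$ and $U$. A decreasing family $L=(L(\xi))_{\xi<\mu}$ of $k$-vector spaces gives a free complex
\[
L*Q=\bigoplus_qL(|q|)\otimes_kRq\ \subset\ L(0)\otimes_kQ,
\]
functorially in $L$. For instance, $\widetilde Q=P*Q$ and $K_Q=P'*Q$. Here $P(\xi)\subset k^\mu$ is spanned by the characteristic functions of the intervals $[\zeta,\mu)$ with $\xi\leq\zeta$, and $P'(\xi)$ by those of the intervals $[\zeta,\zeta')$ with $\xi\leq\zeta\leq\zeta'<\mu$.

Let $\Gamma$ be the set of sequences in $\lambda$ of length $<\mu$. For each $\delta<\lambda$ of cofinality $\mu$, choose an increasing cofinal sequence $\eta_\delta\colon\mu\to\delta$. If $\gamma$ is in $\Gamma$ or is one of the $\eta_\delta$, let $1_{\gamma,\zeta}\in k^\Gamma$ be the characteristic function of the set of its proper initial segments of length $\geq\zeta$. For $\beta\leq\lambda$, let $L_\beta(\xi)$ be the span of the $1_{\gamma,\zeta}$ with $\sup\gamma<\beta$ and $\xi\leq\zeta<\mu$. These spaces increase continuously with $\beta$, and have dimension $\leq2^\nu$ for $\beta<\lambda$. With adapted bases, $W=L_\lambda*Q$ is therefore a chain with $W_\beta=L_\beta*Q$, to which Lemma \ref{reflect} applies.

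Assume that $\psi_W\otimes g=0$, and take $\delta$ of cofinality $\mu$ as in that lemma. Embed $\mu$ in $\Gamma$ by $\zeta\mapsto\eta_\delta|_\zeta$. Extension by zero maps $P$ into $L_\lambda$ and $P'$ into $L_\delta$. Restriction maps $L_\delta$ into $P'$, since a sequence with supremum $<\delta$ shares only a bounded initial segment with $\eta_\delta$. So the composite
\[
\widetilde Q\otimes U\longrightarrow W\otimes U\longrightarrow W_\delta\otimes V\longrightarrow K_Q\otimes V
\]
extends $K_Q\otimes g$. Hence $\psi_Q\otimes g=0$, a contradiction.
\end{proof}

\begin{lem}\label{seed}
Under the hypotheses of Theorem \ref{rosicky}, there are chains $Q$ and $U$ with $\psi_Q\otimes\psi_U\neq0$.
\end{lem}

\begin{proof}
Both are concentrated in homological degrees $0$ and $1$. The chain $U$ has length $\omega$ and basis $u_m,v_m$, with $\partial v_m=u_m-xu_{m+1}$, $|u_m|=m$ and $|v_m|=m+1$. The chain $Q$ has length $\omega_1$ and basis $e,e_\zeta,f_\zeta$, with $\partial f_\zeta=p_\zeta e_\zeta-e$, $|e|=0$ and $|e_\zeta|=|f_\zeta|=\zeta+1$. Let $g\colon U\to\Sigma R^{(\omega)}$ be the projection onto degree $1$. It vanishes in $D(R)$ on each $U_m\simeq R$, so it factors through $\psi_U$. It is thus enough to show that $\psi_Q\otimes g\neq0$.

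Otherwise, $Q_\delta\otimes g$ extends to $Q\otimes U$ for some $\delta<\omega_1$, by Lemma \ref{reflect}. Put $\bar R=R/(p_\delta)$ and $N=H_0(Q_\delta)\otimes\bar R$. In $Q$ the cycle $e$ is homologous to $p_\delta e_\delta$, and $p_\delta N=0$. Hence the composite
\[
U\xrightarrow{e\otimes-}Q\otimes U\longrightarrow Q_\delta\otimes\Sigma R^{(\omega)}\longrightarrow\Sigma N^{(\omega)}
\]
is nullhomotopic. This means that there are $y_m\in N^{(\omega)}$ with $y_m-xy_{m+1}=e^{(m)}$, the element $e$ in the $m$-th summand.

The $p_\zeta$, $\zeta<\delta$, are nonzero in the domain $\bar R$, so $\bar Re\subset N$ is free of rank one. The quotient $N/\bar Re=\bigoplus_{\zeta<\delta}R/(p_\delta,p_\zeta)$ is $x$-adically separated. Modulo $(\bar Re)^{(\omega)}$ each $y_m$ is divisible by all powers of $x$, so $y_m\in(\bar Re)^{(\omega)}$. Now
\[
y_0=\sum_{j\leq m}x^je^{(j)}+x^{m+1}y_{m+1},
\]
and the $m$-th coordinate of $y_0$ vanishes for large $m$. Thus $x^m\in x^{m+1}\bar R$, contrary to (1).
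\end{proof}

\begin{proof}[Proof of Theorem \ref{rosicky}]
Represent the objects of $\C$ by $K$-projective complexes of cardinality $\leq\nu$. Starting from Lemma \ref{seed}, apply Lemma \ref{amplify} to each factor in turn. We get chains $W$ and $W'$ of lengths $>\nu$ with
\[
(1\otimes\psi_{W'})(\psi_W\otimes1)=\psi_W\otimes\psi_{W'}\neq0.
\]
A chain map from an object of $\C$ to $W\otimes W'$ lands in some $W_\beta\otimes W'$, where $\psi_W\otimes1$ is nullhomotopic. So $\psi_W\otimes1$ is a $\C$-phantom, and the same argument applies to $1\otimes\psi_{W'}$.
\end{proof}

\section{Brown representability for the dual}\label{sec-dual}

Here we assume that there is a cardinal $\kappa$ with $\kappa\to(\omega)^{<\omega}_2$. That is, for any $2$-colouring of the finite subsets of $\kappa$ there is an infinite subset on which the colour only depends on the size. The least such $\kappa$ is the \emph{$\omega$-Erd\H{o}s cardinal}. The assumption follows from the existence of a measurable cardinal, and it passes to the constructible universe \cite[Chapter 17]{Je03}.

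\begin{thm}\label{dual}
Under this assumption, there is a well generated algebraic triangulated category $\T$ such that:
\begin{enumerate}
\item for any set $\C$ of objects there is an object $G\neq0$ with $\T(G,N)=0$ for all $N\in\C$;
\item some product preserving homological functor $\T\to\Ab$ is not representable.
\end{enumerate}
\end{thm}

We prove it after three lemmas. The large cardinal is only used through the following known free set property, cf.~\cite{EH58}.

\begin{lem}\label{free}
Let $\Phi$ assign a countable subset of $\kappa$ to each finite subset of $\kappa$. There are distinct $a_0,a_1,\ldots\in\kappa$ such that $a_n\notin\Phi(w)$ for all $n$ and all finite $w\subset\{a_m:m\neq n\}$.
\end{lem}

\begin{proof}
We may write $\Phi(w)=\{g_j(w):j<\omega\}$. To the triples $(i,j,k)$ with $i\leq k$ assign pairwise distinct sizes $m>k$. Colour $x_0<\dots<x_{m-1}$ according to whether $x_i=g_j(\{x_0,\dots,x_k\}\setminus\{x_i\})$, and take a homogeneous set of order type $\omega$. It contains two $m$-tuples which only differ at $x_i$, and the equation cannot hold for both. So it holds for no tuple in that set.
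\end{proof}

\begin{defn}
An object $N$ of the category $\A$ consists of abelian groups $N_S$, indexed by the finite subsets $S\subset\omega$, called \emph{sorts}, and of homomorphisms
\[
\ell_n\colon(N_{S\cup\{n\}})^\kappa\longrightarrow N_S,\qquad n\notin S.
\]
We require that $\ell_m(\ell_n(v_{a,b})_b)_a=\ell_n(\ell_m(v_{a,b})_a)_b$ for distinct $m,n\notin S$ and any family $(v_{a,b})_{a,b\in\kappa}$ in $N_{S\cup\{m,n\}}$. Morphisms are families of homomorphisms commuting with the $\ell_n$.
\end{defn}

This is a many-sorted variety with operations of bounded arity, hence it is locally presentable \cite[Chapter 3]{AR94}. It is abelian, with kernels and cokernels computed in each sort, because products are exact in $\Ab$. Free objects are projective, so there are enough projectives. The derived category of a locally presentable abelian category with enough projectives is well generated \cite[\S6]{PS22}. We take $\T=D(\A)$.

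Fix a cardinal $\lambda\geq\kappa$. Put $\lambda_{-1}=\lambda$ and $\lambda_n=(2^{\lambda_{n-1}^\kappa})^+$. Let $E_n$ be the set of maps $\eta\colon\kappa\to\lambda_n$ which are constant or injective, and put $\varepsilon(\eta)=1$ or $0$, respectively. A \emph{cell} is a sequence $c=(c_n)_{n<\omega}$ with $c_n\in\{*\}\sqcup\lambda_n\sqcup E_n$ and $c_n=*$ for almost all $n$. Its sort is $\{n:c_n\in\lambda_n\}$, and its degree is the number of $n$ with $c_n\in E_n$. Write $c(n,t)$ for the result of replacing $c_n$ with $t$.

Let $G_p$ be the free object of $\A$ on the cells of degree $p$. If $c_n=\eta\in E_n$, set
\[
\partial_nc=\ell_n\bigl(c(n,\eta(a))\bigr)_{a\in\kappa}-\varepsilon(\eta)\,c(n,*).
\]
If $n_0<\dots<n_{p-1}$ are the positions with $c_n\in E_n$, put $\partial c=\sum_j(-1)^j\partial_{n_j}c$. Since the operations commute, $\partial^2=0$. We obtain a complex of projectives $G=G^\lambda$ in nonnegative homological degrees.

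\begin{lem}\label{orthogonal}
If $N$ is a complex in $\A$ of cardinality $\leq\lambda$, then $\T(G,N)=0$.
\end{lem}

\begin{proof}
Let $Z_r\subset G$ be generated by the cells with $c_n=*$ for $n\geq r$. The complex $\Hom^*(G,N)$ computes morphisms in $\T$, and it is the limit of the tower of surjections $\Hom^*(Z_r,N)$. By the Milnor sequence, it suffices to show that the transition maps vanish in cohomology. After shifting $N$, we must see that any chain map $f\colon Z_{r+1}\to N$ is nullhomotopic on $Z_r$. We use a counting argument of a kind familiar from the study of $\lambda$-pure injectivity, cf.~\cite{CS21}.

Each $\xi<\lambda_r$ defines a function $c\mapsto f(c(r,\xi))$ on the cells of $Z_r$. There are at most $2^{\lambda_{r-1}^\kappa}<\lambda_r$ such functions. So there is an injective $\eta\colon\kappa\to\lambda_r$ all of whose values define the same function. Let $\eta'$ be the constant map at $\eta(0)$. For a cell $c$ of $Z_r$ of degree $p$, put
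\[
h(c)=(-1)^pf\bigl(c(r,\eta)-c(r,\eta')\bigr).
\]
This defines a graded morphism $Z_r\to N$ of degree $1$. The terms $\partial_n$ with $n<r$ cancel in $\partial h+h\partial$, leaving
\[
(\partial h+h\partial)(c)=\ell_r\bigl(fc(r,\eta(a))\bigr)_a-\ell_r\bigl(fc(r,\eta'(a))\bigr)_a+f(c)=f(c).\qedhere
\]
\end{proof}

\begin{lem}\label{nonzero}
The cell $o=(*,*,\dots)$ is not a boundary. Hence $G\neq0$ in $\T$.
\end{lem}

\begin{proof}
For $a=(a_n)\in\kappa^\omega$, let $\Z_a$ be the object of $\A$ which is $\Z$ in every sort, with $\ell_n$ the projection onto the coordinate $a_n$.

Let $t$ be an element of sort $S$ in a free object. We claim that one can assign to each finite partial function $u$ from $\omega\setminus S$ to $\kappa$ a finite set $D_t(u)$ of generators of sort $S\cup\operatorname{dom}u$, with the following property. For every $a$, a morphism to $\Z_a$ kills $t$ provided it kills $D_t(a|_{S'})$ for all finite $S'\subset\omega\setminus S$. For a generator, take $D_t(\emptyset)=\{t\}$ and all other sets empty. For differences, take unions. For $t=\ell_n(t_b)_b$, take $D_t(u)=D_{t_{u(n)}}(u|_{\operatorname{dom}u\setminus\{n\}})$ if $n\in\operatorname{dom}u$, and $D_t(u)=\emptyset$ otherwise. So the elements for which the claim holds form a subobject containing the generators, and the claim follows.

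Suppose that $o=\partial t$, where $t\in G_1$ has empty sort, and put $D(u)=\bigcup_{u'\subset u}D_t(u')$. For $n\notin\operatorname{dom}u$ define the finite sets
\begin{align*}
B_n(u)&=\{\eta(0):c\in D(u),\ c_n=\eta\in E_n\text{ constant}\},\\
A_n(u)&=\bigcup\{\eta^{-1}(B_n(u)):c\in D(u),\ c_n=\eta\in E_n\text{ injective}\}.
\end{align*}
For a finite $w\subset\kappa$, let $\Phi(w)$ be the union of the countably many $A_n(u)$ such that $u$ takes values in $w$. Lemma \ref{free} gives $a\in\kappa^\omega$ with $a_n\notin A_n(a|_S)$ whenever $n\notin S$. Put $B_n=\bigcup_{S\not\ni n}B_n(a|_S)$, and define $\varphi\colon G_0\to\Z_a$ on cells by
\[
\varphi(c)=\begin{cases}1&\text{if $c_n\in B_n\cup\{*\}$ for all $n$},\\0&\text{otherwise}.\end{cases}
\]

Let $c\in D_t(a|_S)$, and let $n$ be the unique position with $c_n=\eta\in E_n$. Then $n\notin S$, since $c$ has sort $S$. If $\eta$ is constant, then $\eta(a_n)\in B_n$, so
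\[
\varphi\partial c=\varphi(c(n,\eta(a_n)))-\varphi(c(n,*))=0.
\]
If $\eta$ is injective, then $\eta(a_n)\notin B_n$, because $\eta(a_n)\in B_n(a|_{S'})$ with $n\notin S'$ would give $a_n\in A_n(a|_{S\cup S'})$. So again $\varphi\partial c=\varphi(c(n,\eta(a_n)))=0$. By the claim $\varphi\partial t=0$, whereas $\varphi(o)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Part (1) follows from Lemmas \ref{orthogonal} and \ref{nonzero}. We deduce (2) by the usual device of a product over a proper class, as for the category $K(\Ab)$, which is not well generated, in \cite{MS12}. Put
\[
H(N)=\prod_{\lambda\geq\kappa}\T(G^\lambda,N).
\]
By Lemma \ref{orthogonal}, only a set of factors is nonzero for each $N$. So $H$ is a functor $\T\to\Ab$, and it is homological and preserves products. If $H\cong\T(X,-)$, then every $G^\lambda$ is a retract of $X$ by Yoneda's lemma. But $\T(G^\lambda,X)=0$ for large $\lambda$, which contradicts Lemma \ref{nonzero}.
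\end{proof}

\end{document}
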